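\documentclass[a4paper,11pt]{article}

\usepackage[margin=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\br}{\boldsymbol{r}}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\const}{\mathrm{const}}
\newcommand{\jac}[1]{\operatorname{#1}}

\title{On the octahedral web of a system of confocal quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A theorem of Akopyan, Bobenko, Schief and Techter asserts that an essentially unique parametrisation of confocal coordinates makes the second fundamental forms of all coordinate quadrics conformally flat, and that their asymptotic and characteristic lines generate an octahedral web. A proof is given in which no fundamental form is evaluated. The underlying separation of variables is shown to be forced by two facts: confocal quadrics of one type are affinely related, and the inverse matrix of a confocal quadric depends linearly on its parameter. The explicit parametrisation by elliptic functions is recovered afterwards.
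\end{abstract}

\section{Introduction}

Confocal quadrics have served as coordinate surfaces since Lam\'e's work on heat conduction \cite{Lame}. They enter potential theory through Ivory's affine maps (see, e.g., \cite{IT}) and the theory of integrable systems through Moser's spectral description of their tangents \cite{Moser}. Their connection with Blaschke's webs of surfaces \cite{Blaschke} is the subject of this note.

Our starting point is the main result of Akopyan, Bobenko, Schief and Techter \cite[Theorems 2.1, 2.2 and 5.1]{ABST}. Let $u_1<u_2<u_3$ be the parameters of the three quadrics
\begin{equation}\label{confocal}
  \frac{x^2}{\lambda+a}+\frac{y^2}{\lambda+b}+\frac{z^2}{\lambda+c}=1,\qquad a>b>c,
\end{equation}
through a generic point of space. Then there is an essentially unique substitution $u_i=u_i(s_i)$, expressible in Jacobi elliptic functions, for which the second fundamental forms of the three families of quadrics become
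\begin{equation}\label{flat}
  \II_{12}\sim ds_1^2+ds_2^2,\qquad \II_{13}\sim ds_1^2-ds_3^2,\qquad \II_{23}\sim ds_2^2+ds_3^2.
\end{equation}
Here, $\sim$ denotes equality up to a non-vanishing factor. Moreover, the asymptotic and characteristic lines of the quadrics sweep out the surfaces $s_1\pm s_2\pm s_3=\const$, and these form an octahedral web.

In \cite{ABST}, property \eqref{flat} is read off from an explicit formula for the ratio of the coefficients of each second fundamental form, which is stated there without derivation. For a single quadric, this formula is classical \cite[Chapter VII]{Eisenhart}. The derivations known to us all proceed by evaluation. One differentiates $x,y,z$ with respect to the $u_i$ and sums the resulting rational functions, either directly or by means of a generating identity (see \cite[Section 3.1]{BSST16} for an efficient treatment of the first fundamental form). One then notices in the result that the variables separate, and that they do so compatibly on all three families. This calculation is not long, but it turns out to be unnecessary.

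In Section 2, we replace it by a symmetry argument. We invert one Gram matrix and subtract two copies of the resulting identity. This produces a quantity which is visibly independent of $u_3$ and visibly symmetric in the indices $2$ and $3$. It is therefore a function of $u_1$ alone, and \eqref{flat} follows. No derivative of $x,y,z$ is computed, no sum is evaluated, and neither Dupin's theorem nor the orthogonality of confocal quadrics is presupposed. Two entries of the same identity then lead to the elliptic functions. In Section 3, we deduce the web theorem. This last step follows \cite{ABST}, where it is left to the reader.

The ingredients of the argument are old. The independence of $u_3$ expresses Ivory's affine correspondence. The matrix on the left of our identity \eqref{key} describes the tangent cones of confocal quadrics. It was used by Cayley \cite{Cayley} to prove Jacobi's theorem \cite{Jacobi} that the focal lines of these cones are the generators through the vertex, and rank-one perturbations of this kind are the basis of \cite{Moser}. What we have not found in the literature is the observation that these two ingredients alone force the separation of variables.

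\section{Second fundamental forms of confocal quadrics}

We write $\br=(x,y,z)^\T$ and
\[
  A_\lambda=\operatorname{diag}(\lambda+a,\lambda+b,\lambda+c),\qquad P(\lambda)=(\lambda+a)(\lambda+b)(\lambda+c),
\]
so that the quadrics \eqref{confocal} are given by $\br^\T A_\lambda^{-1}\br=1$. For completeness, we recall how confocal coordinates are set up. If $xyz\neq0$ then, by the intermediate value theorem, \eqref{confocal} has three roots
\begin{equation}\label{box}
  -a<u_1<-b<u_2<-c<u_3,
\end{equation}
whence $P(\lambda)(1-\br^\T A_\lambda^{-1}\br)=\prod_m(\lambda-u_m)$. Both sides are monic cubics, so this identity is equivalent to its three instances $\lambda=-a,-b,-c$, namely
\begin{equation}\label{squares}
  x^2=\frac{\prod_m(u_m+a)}{(a-b)(a-c)},\qquad
  y^2=\frac{\prod_m(u_m+b)}{(b-a)(b-c)},\qquad
  z^2=\frac{\prod_m(u_m+c)}{(c-a)(c-b)}.
\end{equation}
These expressions are positive on the box \eqref{box}, and simple roots depend smoothly on $\br$. Hence, $\br(u_1,u_2,u_3)$ maps the box diffeomorphically onto any chosen open octant. We set $\br_m=\partial\br/\partial u_m$ and denote the Jacobian matrix by $J=(\br_1,\br_2,\br_3)$. Throughout, $(i,j,l)$ is an arbitrary permutation of $(1,2,3)$.

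We now make two observations about the quadric $u_l=\const$. Firstly, $A_{u_l}^{-1}\br$ is a normal vector, so that the second fundamental form satisfies
\[
  \II_{ij}\sim\Phi_l:=d\br^\T A_{u_l}^{-1}d\br=\frac{dx^2}{u_l+a}+\frac{dy^2}{u_l+b}+\frac{dz^2}{u_l+c},
\]
the differentials being taken along the quadric. By \eqref{squares}, $x$ is the product of $\sqrt{|u_l+a|}$ and a function of $u_i,u_j$, and similarly for $y$ and $z$. The denominators therefore cancel up to fixed signs. Thus, \emph{the $2\times2$ matrix $G_l$ of $\Phi_l$ in the coordinates $u_i,u_j$ does not depend on $u_l$}.

Secondly, the scalar products of the normal $A_{u_l}^{-1}\br$ with $\br,\br_i,\br_j$ are $1,0,0$. Hence, the matrix $B=(\br,\br_i,\br_j)$ is invertible and
\[
  B^\T A_{u_l}^{-1}B=\begin{pmatrix}1&0\\0&G_l\end{pmatrix},\qquad\text{that is,}\qquad
  A_{u_l}=B\begin{pmatrix}1&0\\0&G_l^{-1}\end{pmatrix}B^\T.
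\]
Let $S_l$ be the $3\times3$ matrix which has $G_l^{-1}$ in the rows and columns $i,j$ and zeros in row and column $l$. Then $S_l$ does not depend on $u_l$, and the last identity reads
\begin{equation}\label{key}
  A_{u_l}-\br\br^\T=JS_lJ^\T.
\end{equation}
These two observations suffice to prove the following theorem \cite[Theorem 2.1]{ABST}.

\begin{theorem}\label{main}
The confocal coordinates admit a reparametrisation $u_i=u_i(s_i)$ for which \eqref{flat} holds on all quadrics of the system. Apart from the origin and orientation of each $s_i$, it is unique up to a constant factor common to $s_1,s_2,s_3$.
\end{theorem}

\begin{proof}
Since $A_{u_l}-A_{u_i}$ is $u_l-u_i$ times the identity matrix, subtraction of two copies of \eqref{key} gives
\begin{equation}\label{difference}
  S_l-S_i=(u_l-u_i)(J^\T J)^{-1}.
\end{equation}
The $(i,l)$-entries of both $S_l$ and $S_i$ vanish. As $i\neq l$ are arbitrary, $J^\T J$ is diagonal. The whole $i$th row of $S_i$ vanishes, so the $i$th row of \eqref{difference} shows that $S_l$ is diagonal as well, with entries $(S_l)_{ii}=(u_l-u_i)/|\br_i|^2$. Now consider
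\begin{equation}\label{W}
  W_i:=(u_j-u_i)(S_l)_{ii}=\frac{(u_j-u_i)(u_l-u_i)}{|\br_i|^2}=(u_l-u_i)(S_j)_{ii}.
\end{equation}
The first of the three expressions does not depend on $u_l$, and the last does not depend on $u_j$. Hence, $W_i$ is a function of $u_i$ alone. The middle expression shows that $W_1>0$, $W_2<0$ and $W_3>0$. The coefficients of $\Phi_l$ are the reciprocals of $(S_l)_{ii}$ and $(S_l)_{jj}$, so that
\begin{equation}\label{separated}
  \Phi_l=(u_j-u_i)\left(\frac{du_i^2}{W_i(u_i)}-\frac{du_j^2}{W_j(u_j)}\right).
\end{equation}

Given a reparametrisation, write $du_i^2/W_i=U_i(s_i)\,ds_i^2$. By \eqref{separated}, property \eqref{flat} is equivalent to $U_1=-U_2=U_3$. These are functions of different variables, so their common value must be a constant $\kappa$. In view of the signs of the $W_i$, the solutions are precisely
\[
  s_i=\pm\frac{1}{\sqrt{\kappa}}\int\frac{du_i}{\sqrt{|W_i(u_i)|}},\qquad\kappa>0.\qedhere
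\]
\end{proof}

\begin{remark}\label{curvature}
Both fundamental forms have turned out to be diagonal, so the coordinate lines are lines of curvature. The principal curvatures of the quadric $u_l=\const$ are proportional to $1/(u_l-u_i)$ and $1/(u_l-u_j)$ and, in particular, the open octants contain no umbilics. These by-products are classical \cite{Eisenhart}.
\end{remark}

The web theorem requires nothing further. In order to obtain the explicit statement \cite[Theorem 2.2]{ABST}, which concerns a parametrisation taken from \cite{BSST17}, we now identify the functions $W_i$. The result shows that the $s_i$ are Lam\'e's thermometric parameters \cite{Lame}.

\begin{theorem}\label{explicit}
One has $W_i=4P(u_i)$. The parametrisation of Theorem \ref{main} with $U_1=-U_2=U_3=1/(a-c)$ is realised by
\begin{equation}\label{jacobi}
  \br=\sqrt{a-c}\begin{pmatrix}
     \jac{sn}(s_1,k_1)\jac{dn}(s_2,k_2)\jac{ns}(s_3,k_3)\\
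     \jac{cn}(s_1,k_1)\jac{cn}(s_2,k_2)\jac{ds}(s_3,k_3)\\
     \jac{dn}(s_1,k_1)\jac{sn}(s_2,k_2)\jac{cs}(s_3,k_3)
  \end{pmatrix},\qquad k_1^2=k_3^2=\frac{a-b}{a-c},\quad k_2^2=\frac{b-c}{a-c}.
\end{equation}
\end{theorem}

\begin{proof}
Logarithmic differentiation of \eqref{squares} gives $\br_m=\frac12A_{u_m}^{-1}\br$. Put $w_m=W_m/(4P(u_m))$. By \eqref{W}, the $(1,2)$- and $(1,3)$-entries of \eqref{key}, multiplied by $(u_j-u_i)/(xy)$ and $(u_j-u_i)/(xz)$ respectively, are
\[
  u_i-u_j=w_i(u_i+c)-w_j(u_j+c),\qquad u_i-u_j=w_i(u_i+b)-w_j(u_j+b).
\]
Their difference yields $w_i=w_j$, and then either of them yields $w_i=1$.

Next, define $u_i(s_i)$ by
\[
\begin{aligned}
  u_1+a&=(a-b)\jac{sn}^2, &\quad u_1+b&=-(a-b)\jac{cn}^2, &\quad u_1+c&=-(a-c)\jac{dn}^2,\\
  u_2+a&=(a-c)\jac{dn}^2, & u_2+b&=(b-c)\jac{cn}^2, & u_2+c&=-(b-c)\jac{sn}^2,\\
  u_3+a&=(a-c)\jac{ns}^2, & u_3+b&=(a-c)\jac{ds}^2, & u_3+c&=(a-c)\jac{cs}^2,
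\end{aligned}
\]
where the functions in row $i$ are evaluated at $(s_i,k_i)$. Each row is consistent because of the identities $\jac{sn}^2+\jac{cn}^2=1$ and $k^2\jac{sn}^2+\jac{dn}^2=1$ \cite{NIST}. Multiplying down the columns turns \eqref{squares} into the componentwise square of \eqref{jacobi}. Multiplying along the rows and using $\jac{sn}'=\jac{cn}\jac{dn}$ and $\jac{ns}'=-\jac{ds}\jac{cs}$ gives $4P(u_i)=(-1)^{i-1}(a-c)(u_i')^2$, that is, $U_i=(-1)^{i-1}/(a-c)$.
\end{proof}

\section{Asymptotic and characteristic lines on confocal quadrics}

At a non-umbilic point of positive Gaussian curvature, the \emph{characteristic directions} of a surface are the two conjugate directions which are bisected by the principal directions \cite{Eisenhart}. Their integral curves are the \emph{characteristic lines}. The characteristic lines of the ellipsoids and two-sheeted hyperboloids, together with the asymptotic lines of the one-sheeted hyperboloids, make up six congruences of curves in each octant. For brevity, we call all of these curves \emph{web lines}. The relevant notion of a web is due to Blaschke \cite{Blaschke}, and we use it in the form adopted in \cite{ABST}.

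\begin{definition}
Consider four foliations of a region of space by surfaces, any three of which define a coordinate system. They form an \emph{octahedral web} if, for each of the three ways of splitting them into two pairs, there is a further foliation by \emph{diagonal surfaces} whose leaves contain the curves of intersection of both pairs.
\end{definition}

In the coordinates of Theorem \ref{main}, the web theorem \cite[Theorem 5.1]{ABST} becomes a statement about straight lines and planes.

\begin{theorem}\label{web}
The web lines of a confocal coordinate system have the following properties.
\begin{itemize}
\item They commute with the lines of curvature. That is, let two web lines issue from one point, one on the quadric $u_i=u_i^0$ and the other on the quadric $u_j=u_j^0$. If they meet the lines of curvature $(u_i,u_l)=(u_i^0,u_l^0)$ and $(u_j,u_l)=(u_j^0,u_l^0)$ respectively, then the two points of intersection are joined by a web line on the quadric $u_l=u_l^0$.
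\item The sides of these triangles belong to four triples of congruences. The lines of each triple sweep out a one-parameter family of ruled surfaces, and the four families are
\begin{equation}\label{planes}
  s_1\pm s_2\pm s_3=\const.
\end{equation}
They intersect pairwise in web lines and form an octahedral web whose diagonal surfaces are the confocal quadrics.
\end{itemize}
\end{theorem}

\begin{proof}
In the coordinates $\bs=(s_1,s_2,s_3)$, an octant is a product of intervals and hence convex. Let $\be_1,\be_2,\be_3$ be the coordinate vectors. By Remark \ref{curvature}, a pair of directions on the quadric $s_l=\const$ is bisected by the principal directions if and only if it has the form $p\be_i\pm q\be_j$. Such a pair is conjugate with respect to $ds_i^2+ds_j^2$ exactly if $p^2=q^2$. The same condition characterises the null directions of $ds_1^2-ds_3^2$. Hence, by \eqref{flat}, the web lines are represented by the straight lines in the six directions $\be_i\pm\be_j$.

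The two points of intersection in the first assertion are therefore
\[
  \bs+\delta(\be_l+\epsilon\be_j)\quad\text{and}\quad\bs+\delta(\be_l+\epsilon'\be_i),\qquad\epsilon,\epsilon'=\pm1,
\]
where $\bs$ is the initial point and $\delta$ is the increment of $s_l$. They differ by $\delta(\epsilon\be_j-\epsilon'\be_i)$, so the segment between them is part of a web line on the quadric $u_l=u_l^0$.

The three directions $\be_l+\epsilon\be_j$, $\be_l+\epsilon'\be_i$ and $\epsilon\be_j-\epsilon'\be_i$ span the planes $s_l-\epsilon s_j-\epsilon's_i=\const$, and the other three directions are transversal to these planes. For any $l$, the four choices of signs thus give the four families \eqref{planes} and the same four triples of congruences. Each triple includes a congruence of asymptotic lines. These are straight in space, since a tangent vector $\bv$ with $\Phi_2(\bv)=0$ satisfies $(\br+t\bv)^\T A_{u_2}^{-1}(\br+t\bv)=1$ for all $t$. The surfaces \eqref{planes} are therefore ruled.

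Finally, up to sign, the four linear forms in \eqref{planes} split into the two pairs
\[
  s_l\pm(s_i+s_j)\qquad\text{and}\qquad s_l\pm(s_i-s_j),
\]
and $l=1,2,3$ gives all three splittings. Any three of these forms are linearly independent. The surfaces of the first pair meet in the web lines $s_l=\const$, $s_i+s_j=\const$, and those of the second pair in the web lines $s_l=\const$, $s_i-s_j=\const$. Thus, the quadrics $s_l=\const$ are diagonal surfaces.
\end{proof}

\begin{remark}
Confocal coordinates are defined octant by octant, but the map \eqref{jacobi} is analytic on the convex slab $0<s_3<2\mathsf{K}(k_3)$, where $\mathsf{K}$ is the real quarter-period. The points with $xyz\neq0$ are dense in this slab. By continuity, \eqref{flat} and the description of the web lines persist wherever the quadric in question is non-planar and regularly parametrised. The triangles of Theorem \ref{web} may therefore be continued across the coordinate planes.
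\end{remark}

\begin{remark}
The argument also applies in Minkowski space, where $A_\lambda=\operatorname{diag}(\lambda+a,\lambda+b,-\lambda-c)$. Consider a neighbourhood of a point with $xyz\neq0$ which lies on three distinct one-sheeted hyperboloids of the system. The proofs of \eqref{separated} and of $W_i=4P(u_i)$ remain valid if $z^2$ is replaced by $-z^2$ in \eqref{squares} and the Minkowski product is used in $J^\T J$ and $|\br_i|^2$. Now all $W_i=-4\det A_{u_i}$ are positive. With $ds_i=du_i/\sqrt{W_i}$, all six directions $\be_i\pm\be_j$ are asymptotic. Each surface \eqref{planes} then carries three straight lines through every point, so it is part of a plane $\bxi^\T\br=h$. The three numbers $\bxi^\T\partial\br/\partial s_m$ agree up to sign, and \eqref{key} and \eqref{W} give
\[
  \bxi^\T A_\lambda\bxi=h^2
\]
for $\lambda=u_1,u_2,u_3$, and hence for all $\lambda$. This says that the plane touches every quadric of the system, possibly at infinity. The coefficient of $\lambda$ gives $\xi_1^2+\xi_2^2=\xi_3^2$, so that the plane is inclined at 45 degrees to the plane $z=0$. These properties of the web of planes in \cite[Theorem 6.1]{ABST}, which belongs to the class studied by Sauer \cite{Sauer}, are thus obtained without elliptic functions.
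\end{remark}

\end{document}
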